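\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}

\title{Rook Tours and Minimal Polynomials\\in Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a permutation whose order $m$ is the length of one of its cycles.
Velmurugan showed that $g$ has minimal polynomial $x^m-1$ in every irreducible
complex representation of the symmetric group, apart from an explicit list of
cases. We give a short proof which needs no character estimates, no
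Littlewood--Richardson rule and no computer. The main step is to number the
cells of a Young diagram along a closed rook tour whose sequence of horizontal
and vertical moves is aperiodic. The translates of the resulting polytabloid
under the long cycle are then linearly independent. This also reproves the
theorems of Klyachko and Swanson on long cycles. We deduce the corresponding
classification for alternating groups.
\end{abstract}

\section{Introduction}

For partitions $\lambda$ and $\mu$ of $n$, write $(\rho_\lambda,V_\lambda)$ for
the irreducible complex representation of $S_n$ indexed by $\lambda$, and
\[
w_\mu=(1~2~\dots~\mu_1)(\mu_1+1~\dots~\mu_1+\mu_2)\cdots
\]
for the standard permutation of cycle type $\mu$. We abbreviate $w_{(n)}$ to
$w_n$. The purpose of this article is to give a short proof of the following
theorem.

\begin{theorem}[Velmurugan {\cite[Theorem 1.1]{Vel}}]\label{thm:main}
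Suppose that all parts of $\mu$ divide $m=\mu_1$. The minimal polynomial $p(x)$
of $\rho_\lambda(w_\mu)$ equals $x^m-1$, with exactly these exceptions:
\begin{enumerate}
\item $\lambda=(n)$, $\mu\neq(1^n)$, and $p(x)=x-1$;
\item $\lambda=(n-1,1)$, $\mu=(n)$, and $p(x)=\frac{x^n-1}{x-1}$;
\item $\lambda=(2,1^{n-2})$, $\mu=(n)$, and $p(x)=\frac{x^n-1}{x-(-1)^{n-1}}$;
\item $\lambda=(1^n)$, $\mu\neq(1^n)$, and $p(x)=x-\sgn(w_\mu)$;
\item $\lambda=(3,3)$, $\mu=(6)$, and $p(x)=\frac{x^6-1}{x^2+x+1}$;
\item $\lambda=(2,2,2)$, $\mu=(6)$, and $p(x)=\frac{x^6-1}{x^2-x+1}$;
\item $\lambda=(2,2)$, $\mu=(4)$, and $p(x)=x^2-1$;
\item $\lambda=(2,2)$, $\mu=(3,1)$, and $p(x)=x^2+x+1$;
\item $\lambda=(2,2)$, $\mu=(2,2)$, and $p(x)=x-1$.
\end{enumerate}
\end{theorem}

We also obtain its companion for $A_n$. The signs that label split
representations and split classes are explained in Sect.~\ref{sec:prelim}.

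\begin{theorem}[{\cite[Theorem 1.2]{Vel}}]\label{thm:alt}
Let $g\in A_n$ have cycle type $\mu$, where all parts of $\mu$ divide $m=\mu_1$.
The minimal polynomial $p(x)$ of $g$ on an irreducible representation $V$ of
$A_n$ equals $x^m-1$, with exactly these exceptions:
\begin{enumerate}
\item $V=V_{(n)}$, $\mu\neq(1^n)$, and $p(x)=x-1$;
\item $V=V_{(n-1,1)}$, $\mu=(n)$ with $n\geq5$ odd, and $p(x)=\frac{x^n-1}{x-1}$;
\item $V=V_{(3,1,1)}^\pm$, $\mu=(5)$, and $p(x)=(x-1)(x-\zeta)(x-\zeta^{-1})$;
\item $V=V_{(2,1)}^\pm$, $\mu=(3)$ or $V=V_{(2,2)}^\pm$, $\mu=(3,1)$, and
      $p(x)=x-\zeta$;
\item $V=V_{(2,2)}^\pm$, $\mu=(2,2)$, and $p(x)=x-1$.
\end{enumerate}
In items 3 and 4, $\zeta=e^{2\pi i/m}$ if $V$ and the class of $g$ carry the
same sign, and $\zeta=e^{4\pi i/m}$ otherwise.
\end{theorem}

We refer throughout to the December 2024 version of \cite{Vel}, and have
corrected two slips in its statements. The roots of unity missing for
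$\lambda=(3,3)$ have order $3$, not $6$, and $V_{(2,1)}^\pm$ belongs in the list
for $A_n$. Both corrections agree with \cite{Sta}.

These theorems belong to the problem, formulated by Tiep and Zalesskii
\cite{TZ}, of finding the elements of a finite group whose minimal polynomial in
an irreducible representation has small degree. Most of the difficulty lies in
the case of one cycle.

\begin{theorem}[Swanson \cite{Swa}, Yang--Staroletov \cite{YS}]\label{thm:cycle}
Theorem~\ref{thm:main} holds for $\mu=(n)$. In particular, every $n$th root of
unity is an eigenvalue of $\rho_\lambda(w_n)$ unless $\lambda$ or its conjugate
is $(n)$, $(n-1,1)$, $(2,2)$ or $(3,3)$.
\end{theorem}

For primitive roots of unity this is due to Klyachko \cite{Kly}, who used it to
find the irreducible constituents of the free Lie algebra. Other proofs of that
case were given by Kov\'acs and St\"ohr \cite{KS} and by Johnson \cite{Joh}. The
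case of the eigenvalue $1$ was conjectured by Sundaram \cite{Sun}. By a theorem
of Kra\'skiewicz and Weyman \cite{KW}, Theorem~\ref{thm:cycle} also determines
which residues modulo $n$ occur as major indices of standard tableaux of shape
$\lambda$.

We know of three earlier proofs of Theorem~\ref{thm:cycle}. Those in \cite{Swa}
and \cite{YS} combine the Fomin--Lulov character bound with lower bounds for
$\dim V_\lambda$, and treat small $n$ by computer. The one in \cite{Vel} is an
induction through wreath products, with a long case analysis of
Littlewood--Richardson tableaux and a computer check for $n\leq26$. To reach
Theorem~\ref{thm:main}, that paper uses a second case analysis and the
classification of invariant vectors in \cite{APV}. Staroletov \cite{Sta} has
since treated all cycle types, taking the result of \cite{YS} as an input.

Our proof uses none of these results. For non-hook shapes we write down a
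polytabloid whose $n$ translates under $w_n$ are linearly independent, and for
hooks we read off the eigenvalues from an exterior power. Our contribution is
the criterion in Proposition~\ref{prop:rigid} together with the tableaux that
satisfy it. The cancellation behind the criterion is the classical one from the
theory of Young symmetrizers (see \cite[\S4]{Jam}). Passing from one cycle to
several by restriction to a Young subgroup is a standard step, also taken in
\cite{Vel,Sta}, and our argument for elements of order $3$ is a familiar device
of Clifford theory. We have not compared our method with Klyachko's original
argument for primitive roots.

Sect.~\ref{sec:prelim} lists the textbook facts that we need, and
Sect.~\ref{sec:ingredients} contains the constructions.
Theorems~\ref{thm:cycle}, \ref{thm:main} and \ref{thm:alt} are proved in
Sects.~\ref{sec:cycle}, \ref{sec:main} and \ref{sec:alt}, respectively.

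\section{Notation and Preliminaries}\label{sec:prelim}

We draw Young diagrams in English notation, and $\lambda'$ is the conjugate of
$\lambda$. A \emph{hook} is a partition $(n-j,1^j)$; every other partition
contains $(2,2)$. A \emph{tableau} $T$ of shape $\lambda\vdash n$ is any
bijective filling of the diagram with $1,\dots,n$. Its \emph{tabloid} $\{T\}$ is
obtained by forgetting the order within each row. The tabloids form a basis of
the permutation module $M^\lambda$, and $V_\lambda$ is the submodule spanned by
the \emph{polytabloids}
\[
e_T=\sum_{\sigma\in C_T}\sgn(\sigma)\,\sigma\{T\},
\]
where $C_T$ is the group preserving each column of $T$. The coefficient of
$\{T\}$ in $e_T$ is $1$, and $\sigma e_T=\sgn(\sigma)e_T$ for $\sigma\in C_T$.

We use the following standard facts \cite{FH,Jam,JK}.
\begin{itemize}
\item[(F1)] $V_\lambda$ is defined over $\mathbb{Q}$, and
$V_{\lambda'}\cong V_\lambda\otimes\sgn$.
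\item[(F2)] (Branching rule.) If $\nu\vdash m$ and $\nu\subseteq\lambda$, then
$V_\nu$ occurs in the restriction of $V_\lambda$ to $S_m$. Hence the restriction
to $S_m\times S_{n-m}$ contains $V_\nu\otimes V_\beta$ for some
$\beta\vdash n-m$.
\item[(F3)] Let $U=V_{(n-1,1)}$, the complement of the trivial representation in
$\mathbb{C}^n$. Then $V_{(n-j,1^j)}\cong\bigwedge^jU$.
\item[(F4)] $V_\lambda$ is faithful unless $\lambda$ is $(n)$, $(1^n)$ or
$(2,2)$, as follows from the list of normal subgroups of $S_n$. The
representation $V_{(2,2)}$ is the pullback of $V_{(2,1)}$ along $S_4\to S_3$. On
it, therefore, the cycle types $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ have minimal
polynomials $x^2-1$, $x^2+x+1$, $x-1$, $x^2-1$, respectively.
\item[(F5)] (A case of Young's rule.) $M^{(3,3)}\cong M^{(4,2)}\oplus V_{(3,3)}$.
\end{itemize}

\begin{definition}
A group element $g$ of order $m$ is \emph{full} on a representation $V$ if its
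minimal polynomial on $V$ is $x^m-1$, that is, if every $m$th root of unity is
an eigenvalue.
\end{definition}

Multiplication by an $m$th root of unity permutes the $m$th roots of unity. So
if $g$ is full on $V$, it is full on $V\otimes W$ for every nonzero
representation $W$ of $\langle g\rangle$. In particular, $g$ is full on
$V_\lambda$ if and only if it is full on $V_{\lambda'}$.

The remaining facts, from \cite[\S2.5]{JK}, are needed only in
Sect.~\ref{sec:alt}. Let $n\geq3$. If $\lambda\neq\lambda'$, then $V_\lambda$ is
irreducible for $A_n$. If $\lambda=\lambda'$, it is the sum of two
non-isomorphic irreducible $A_n$-submodules $V_\lambda^+$ and $V_\lambda^-$,
which are interchanged by every odd permutation. This gives all irreducible
representations of $A_n$. The characters of $V_\lambda^\pm$ agree except on the
cycle type $d(\lambda)=(d_1,\dots,d_k)$ formed by the diagonal hook lengths of
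$\lambda$, which are odd and distinct. This type splits into the $A_n$-class of
$w_{d(\lambda)}$, labelled $+$, and one other class, labelled $-$. On these
classes the character values are
\begin{equation}\label{eq:frobenius}
\tfrac12\Big(\epsilon\pm\sqrt{\epsilon\, d_1\cdots d_k}\Big),
\qquad \epsilon=(-1)^{(n-k)/2},
\end{equation}
with the upper sign when the labels of the module and the class agree.

\section{Ingredients for the proof of the main theorems}\label{sec:ingredients}

We read the entries of a tableau modulo $n$, so that $w_n$ is the map
$i\mapsto i+1$.

\begin{definition}
For $i\in\Z/n\Z$, \emph{step} $i$ of a tableau $T$ is the move from the cell
containing $i$ to the cell containing $i+1$. It is \emph{horizontal} if these
cells lie in one row, and \emph{vertical} if they lie in one column; they need
not be adjacent. We call $T$ \emph{rigid} if, for every $t\not\equiv0\pmod n$,
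there is a vertical step $i$ such that step $i+t$ is horizontal.
\end{definition}

\begin{proposition}\label{prop:rigid}
If there is a rigid tableau $T$ of shape $\lambda$, then $w_n$ is full on
$V_\lambda$.
\end{proposition}

\begin{proof}
Let $t\not\equiv0$, and choose $i$ as in the definition. The transposition
\[
(i+t,\ i+t+1)=w_n^t\,(i,\ i+1)\,w_n^{-t}
\]
fixes $\{T\}$, because step $i+t$ is horizontal. It negates $w_n^te_T$, because
step $i$ is vertical. Hence $\{T\}$ has coefficient $0$ in $w_n^te_T$. For any
$z$ with $z^n=1$, the vector $\sum_{t=0}^{n-1}z^{-t}w_n^te_T$ therefore contains
$\{T\}$ with coefficient $1$. So it is nonzero, and it is an eigenvector of
$w_n$ with eigenvalue $z$.
\end{proof}

One rook tour supplies a rigid tableau for almost every shape.

\begin{lemma}\label{lem:tour}
If $\lambda$ is not a hook and is not of the form $(k,k)$ or $(2^k)$, then there
is a rigid tableau of shape $\lambda$.
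\end{lemma}

\begin{proof}
Let $\lambda$ have $\ell$ rows, of which $r$ have length at least $2$. Then
$2\leq r\leq\ell$. Number the cells of the first column, starting in row $1$ and
ending in row $r$. Next number the remaining cells of row $r$, then those of row
$r-1$, and so on up to row $1$. In each of the rows $r-1,\dots,1$, begin
directly above the cell numbered last. All other choices are arbitrary. For
example, $\lambda=(4,3,3,1)$ may be numbered as follows:
\[
\ytableausetup{boxsize=1.4em}
\begin{ytableau}
1&9&10&11\\
2&8&7\\
4&5&6\\
3
\end{ytableau}
\]
Every step, including the one from $n$ back to $1$, is horizontal ($\sH$) or
vertical ($\sV$). The steps spell the cyclic word
\[
\sV^{\ell-1}\;\sH^{\lambda_r-1}\;
(\sV\sH^{\lambda_{r-1}-2})\cdots(\sV\sH^{\lambda_2-2})\;
\sV\;\sH^{\lambda_1-1},
\]
where the factors in parentheses are absent if $r=2$. The initial $\sV^{\ell-1}$
is a maximal run of $\sV$'s, since $\lambda_1,\lambda_r\geq2$.

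Suppose that the tableau is not rigid. Then some nontrivial rotation maps the
set of vertical steps into itself, and so preserves the word. It carries the
initial run to a different maximal run $\sV^{\ell-1}$. Only $r-1\leq\ell-1$
letters $\sV$ lie outside the initial run, so $r=\ell$ and these letters are
consecutive. The latter means that $\ell=2$ or
$\lambda_2=\dots=\lambda_{\ell-1}=2$. The word is now
\[
\sV^{\ell-1}\,\sH^{\lambda_\ell-1}\,\sV^{\ell-1}\,\sH^{\lambda_1-1},
\]
and the rotation exchanges its two runs of $\sV$'s, which forces
$\lambda_1=\lambda_\ell$. Thus $\lambda$ is a rectangle with two rows or two
columns, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:tworow}
For $k\geq4$ there is a rigid tableau of shape $(k,k)$.
\end{lemma}

\begin{proof}
Take the tableau
\[
\begin{array}{|c|c|c|c|c|}
\hline
1&3&k+3&\cdots&2k\\
\hline
2&4&5&\cdots&k+2\\
\hline
\end{array}\,.
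\]
Steps $1$ and $3$ are vertical, and the steps that are not horizontal are $1$,
$2$, $3$ and $k+2$. Adding $2$ to the last three gives $4$, $5$ and $k+4$, which
are horizontal steps since $k\geq4$. So if neither step $1+t$ nor step $3+t$ is
horizontal, then $1+t\equiv1$.
\end{proof}

For hooks we can deal with all the cycle types at once.

\begin{lemma}\label{lem:hook}
Let all parts of $\mu\vdash n$ divide $m=\mu_1\geq2$. Then $w_\mu$ is full on
$V_{(n-j,1^j)}$ if $m=n$ and $2\leq j\leq n-3$, and also if $m<n$ and
$1\leq j\leq n-2$.
\end{lemma}

\begin{proof}
List the $n-1$ eigenvalues of $w_\mu$ on $U$ with multiplicity. By (F3), the
product of any $j$ members of this list is an eigenvalue on $V_{(n-j,1^j)}$. Put
$\zeta=e^{2\pi i/m}$. Note that the sums of the $a$-element subsets of
$\{1,\dots,d\}$ fill an interval of $a(d-a)+1$ integers: one can pass from the
lowest subset to the highest by raising one element by $1$ at a time.

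If $m=n$, the list is $\zeta,\dots,\zeta^{n-1}$. Here $n\geq5$, so
$j(n-1-j)+1\geq2(n-3)+1\geq n$, and every power of $\zeta$ occurs.

If $m<n$, then $w_\mu$ has at least two cycles, so the list consists of
$\zeta,\dots,\zeta^m$ and $n-1-m$ further powers of $\zeta$. Let
$a=\min(j,m-1)$. Since $a(m-a)+1\geq m$, the products of $a$ of the first $m$
members give every power of $\zeta$. Multiply them all by one fixed product of
$j-a$ further members, which is possible because $j-a\leq n-1-m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}\label{sec:cycle}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By Proposition~\ref{prop:rigid} and Lemmas~\ref{lem:tour}--\ref{lem:hook}, the
cycle $w_n$ is full on $V_\lambda$ unless $\lambda$ or $\lambda'$ is $(n)$,
$(n-1,1)$, $(2,2)$ or $(3,3)$. The first three of these shapes give the stated
polynomials by (F3) and (F4).

For $(3,3)$, the orbits of $w_6$ on $3$-element subsets have sizes $6,6,6,2$,
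and its orbits on $2$-element subsets have sizes $6,6,3$. By (F5), its
characteristic polynomial on $V_{(3,3)}$ is
\[
\frac{(x^6-1)^3(x^2-1)}{(x^6-1)^2(x^3-1)}=(x^3+1)(x^2-1).
\]
The sixth roots of unity that are missing are thus the roots of $x^2+x+1$.
Finally, conjugating a shape multiplies the eigenvalues by
$\sgn(w_n)=(-1)^{n-1}$, which gives the other exceptional polynomials.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=1$ is trivial and the case $m=n$ is Theorem~\ref{thm:cycle}, so let
$2\leq m<n$. The shapes $(n)$ and $(1^n)$ are immediate, the other hooks are
covered by Lemma~\ref{lem:hook}, and $(2,2)$ is covered by (F4). We may
therefore assume that $\lambda$ strictly contains $(2,2)$, so that $V_\lambda$
is faithful. We must show that $g=w_\mu$ is full on $V_\lambda$. Write
$g=(w_m,h)\in S_m\times S_{n-m}$; the hypothesis on $\mu$ says that $h^m=1$.

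\medskip\noindent\textbf{Case 1: $m\geq5$.}
Choose $\nu\vdash m$ with $(2,2)\subset\nu\subset\lambda$. If $\nu=(3,3)$, then
$\lambda$ contains $(4,3)$ or $(3,3,1)$, and we replace $\nu$ by $(4,2)$ or
$(3,2,1)$. We avoid $\nu=(2,2,2)$ in the conjugate way. Now $w_m$ is full on
$V_\nu$ by Theorem~\ref{thm:cycle}. Since $h^m=1$, the element $g$ is full on
the subspace $V_\nu\otimes V_\beta$ given by (F2).

\medskip\noindent\textbf{Case 2: $m=2$.}
As $S_n$ has trivial centre and $V_\lambda$ is faithful, $g$ does not act as a
scalar. So both $1$ and $-1$ are eigenvalues.

\medskip\noindent\textbf{Case 3: $m=3$.}
Let $\tau_0=(1~2)(3~4)$ if $\mu_2=1$, and $\tau_0=(1~4)$ if $\mu_2=3$. The
conjugates $\tau_a=g^a\tau_0g^{-a}$, for $a=0,1,2$, are distinct commuting
involutions. By faithfulness they have a common eigenvector $v$ on which their
three eigenvalues are not all equal. Then $v$, $gv$, $g^2v$ are common
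eigenvectors belonging to the three distinct cyclic shifts of this triple of
eigenvalues. Hence they are linearly independent, and $p(x)$ has degree $3$.

\medskip\noindent\textbf{Case 4: $m=4$.}
Since $g^2$ acts nontrivially, one of $\pm\sqrt{-1}$ is an eigenvalue of $g$,
and by (F1) both are. By (F2), $V_\lambda$ contains some
$V_{(2,2)}\otimes V_\beta$. The permutation $h^2$ is the identity or an even
involution, and it does not act on $V_\beta$ as $-1$. Indeed, an even involution
is not scalar on a faithful $V_\beta$, as in Case 2, and it acts trivially on
every other $V_\beta$ by (F4). So $h$ has an eigenvalue $1$ or $-1$ on
$V_\beta$. As $w_4$ has both eigenvalues $\pm1$ on $V_{(2,2)}$, so does $g$ on
$V_{(2,2)}\otimes V_\beta$.
\end{proof}

\section{Proof of the theorem on alternating groups}\label{sec:alt}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
If $V$ is the restriction of some $V_\lambda$, apply Theorem~\ref{thm:main}. So
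let $V=V_\lambda^\pm$ with $\lambda=\lambda'$. For $n\leq4$ these modules have
dimension one, and \eqref{eq:frobenius} and (F4) give items 4 and 5. Let
$n\geq5$. Since we treat both signs together, we may take $g=w_\mu$. By
Theorem~\ref{thm:main}, $g$ is full on $V_\lambda$.

Each power of $g$ either has cycle type $\mu$ or has two cycles of equal length.
So if $\mu\neq d(\lambda)$, the characters of $V_\lambda^\pm$ agree on
$\langle g\rangle$, and $g$ is full on both modules. Assume from now on that
$\mu=d(\lambda)$. Then $m=2j+1$ with $j\geq2$, and $\lambda_1=\lambda_1'=j+1$.

\medskip\noindent\textbf{Case 1: $m<n$.}
Here $\lambda$ contains the partition $\nu=(j+1,2,1^{j-2})$ of $m$, and $w_m$ is
full on $V_\nu$ by Theorem~\ref{thm:cycle}. Since $\nu\neq\nu'$, the module
$V_\nu$ is irreducible for $A_m$. It occurs in one of $V_\lambda^\pm$ by (F2),
and hence in both, because $(1~2)\in S_m$ interchanges them. So each of them
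contains an $(A_m\times A_{n-m})$-submodule $V_\nu\otimes W\neq0$, on which $g$
is full.

\medskip\noindent\textbf{Case 2: $m=n=5$.}
By \eqref{eq:frobenius}, the three eigenvalues of $g$ sum to
$(1\pm\sqrt5)/2=1+\zeta+\zeta^{-1}$, with $\zeta$ as in the statement. Up to
scaling, the only rational linear relation among the fifth roots of unity is
that their sum is zero. So the eigenvalues are $1,\zeta,\zeta^{-1}$, which is
item 3.

\medskip\noindent\textbf{Case 3: $m=n\geq7$.}
Now $V_\lambda=\bigwedge^jU$ with $\dim U=2j$. Put $\xi=e^{2\pi i/n}$, and take
a basis $u_a$ of $U$, indexed by the nonzero residues $a$ modulo $n$, with
$gu_a=\xi^au_a$. For a $j$-element set $S$ of nonzero residues, let $u_S$ be the
wedge product of the $u_a$ with $a\in S$.

The group $A_n$ preserves the standard symmetric bilinear form $B$ on $U$ and a
nonzero $\omega\in\bigwedge^{2j}U$. It therefore commutes with the Hodge star on
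$\bigwedge^jU$, defined by $y\wedge{*z}=B(y,z)\,\omega$. By Schur's lemma, $*$
is a scalar on each of $V_\lambda^\pm$. Since $B$ pairs $u_a$ only with
$u_{-a}$, the vector $*u_S$ is a nonzero multiple of $u_{S'}$, where $S'$ is the
complement of $-S$. If $S$ contains a pair $\{a,-a\}$, then $S'\neq S$, so $u_S$
lies in neither $V_\lambda^+$ nor $V_\lambda^-$. Its two components are then
eigenvectors of $g$ with eigenvalue $\xi^s$, where $s$ is the sum of the
elements of $S$.

If $j$ is even, write any given residue $s$ as $b+c$ with $b,c$ distinct and
nonzero. Let $S$ consist of $b$, $c$ and $(j-2)/2\geq1$ pairs $\{a,-a\}$
disjoint from them. If $j$ is odd and $s\neq0$, let $S$ consist of $s$ and
$(j-1)/2\geq1$ such pairs. There remains the eigenvalue $1$ for odd $j$. In that
case the permutation $a\mapsto-a$ of $\Z/n\Z$ is odd and inverts $g$, so it
interchanges the fixed spaces of $g$ in $V_\lambda^+$ and $V_\lambda^-$. Their
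sum is nonzero because $g$ is full on $V_\lambda$, so both are nonzero.
\end{proof}

\end{document}
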